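\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{examplepf}[lemma]{Example}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzu}{$\langle\vee,0,1\rangle$}
\newcommand{\bl}{\bullet}
\newcommand{\es}{\varnothing}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\J}{J}

\begin{document}

\title[Poset representations by nested chains]
{Poset representations of distributive semilattices by nested chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Wehrung proved that every distributive \jz-semilattice is represented by a measure on a meet-semilattice with zero, and that this representation lifts lattice-indexed diagrams. We give a short proof. The poset is written down in advance, as a series-parallel graph with labelled edges. The measure is a shortest-walk distance, and an argument about a minimal walk replaces the theory of amalgams and extensions used in the original proof.
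\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Origin of the problem}
In a lattice $L$, let $\mu(x,y)$ be the least congruence modulo which $x\leq y$. The map $\mu$ takes its values in the distributive \jz-semilattice of compact congruences of $L$. Not every distributive \jz-semilattice arises in this way \cite{CLP}, but Wehrung showed in \cite{W} that each of them receives a map with the following properties of $\mu$.

\begin{definition}\label{D:Repr}
Let $S$ be a \jz-semilattice. An $S$-valued \emph{p-measure} on a poset $P$ is a map $\mu\colon P\times P\to S$ that vanishes on all pairs $\seq{x,y}$ with $x\leq y$ and satisfies the \emph{triangular inequality} $\mu(x,z)\leq\mu(x,y)\vee\mu(y,z)$. We say that $\seq{P,\mu}$ \emph{represents} $S$, if $P$ is a meet-semilattice with zero in which every finite bounded subset has a join, and the following hold:
\begin{enumerate}
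\item[(P1)] If $u<v$, then $\mu(v,u)\neq0$.
\item[(P2)] If $u\leq v$ and $\mu(v,u)\leq a\vee b$, then there is a chain $u=x_0\leq\dots\leq x_n=v$, with $n\geq1$, such that each $\mu(x_{i+1},x_i)$ lies below $a$ or below $b$.
\item[(P3)] The elements $\mu(x,0)$, for $x\in P$, generate $S$.
\end{enumerate}
\end{definition}

The main theorem of \cite{W}, Theorem~10.2 there, lifts diagrams of finite distributive lattices, and it implies that every distributive \jz-semilattice is represented. We reprove these results as Theorem~\ref{T:Main} and Corollary~\ref{C:Objects}. Corollary~\ref{C:Diagrams} gives functoriality on arbitrary lattice-indexed diagrams. The only result that we quote is Lemma~\ref{L:EP}.

One auxiliary clause of the main theorem, called (DB2), needs a correction in case the transition maps are not one-to-one. We prove it as printed in \cite{W} for one-to-one maps, and in a corrected form for all maps. Example~\ref{Ex:DB2} shows that the printed form is false in general.

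\subsection{Earlier work}
The only earlier proof that we know is the one in \cite{W}, and we take its central ideas from there: running through each new interval twice, the invariant (DB2), the description of the measure as a meet over walks, and the replacement of a point of a walk by a point of lower level (cf.\ Lemma~9.1 and Corollary~9.7 there). The passage from diagrams to a single semilattice also follows \cite{W}.

Two things are different. First, we build the whole poset before any measure, by attaching chains along \emph{all} earlier edges. This removes the need for covering extensions, strong amalgams, and the transitivity lemmas for interval and doubling extensions. Second, a single definition by walks both amalgamates the old measures and extends them to the new points. So the explicit formulas of \cite[Sections~7 and~9]{W} disappear, together with the verification of their triangular inequalities.

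Attaching labelled paths goes back to J\'onsson \cite{Jons}; see also \cite{RTW}. Our graphs are series-parallel in the sense of \cite{Duff}. Amalgamation by shortest paths is a standard device for metric spaces \cite[Section~2]{Biel}, and also for distances with values in a distributive lattice \cite[Section~3.3]{Brau}.

\subsection{Basic notation and terminology}
A join-semilattice is \emph{distributive}, if $c\leq a\vee b$ implies that $c=a'\vee b'$ for some $a'\leq a$ and $b'\leq b$. For a finite distributive lattice $D$, we denote by $\J(D)$ its set of nonzero join-irreducible elements. They are join-prime, and they generate $D$ under joins. We put $\two=\{0,1\}$. A homomorphism \emph{separates zero}, if it sends no nonzero element to $0$. A poset is \emph{lower finite}, if all its principal ideals are finite.

By the triangular inequality, a p-measure is order-preserving in its first argument and order-reversing in its second. The following result is due to Ershov \cite{Ersh} and Pudl\'ak \cite[Fact~4]{Pudl}.

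\begin{lemma}\label{L:EP}
Every finite subset of a distributive \jz-semilattice is contained in a finite distributive \jz-subsemilattice.
\end{lemma}

\section{Structure of the proof}

\subsection{The poset}
We are given finite distributive lattices $D_i$, indexed by a meet-semilattice of \emph{levels}. Start with one edge labelled $1$. At each level $\ell$, attach along every edge of lower level new paths, whose labels list twice the join-irreducible elements of $D_\ell$ below the image of the old label. The order theory of the resulting graph comes down to one observation, \eqref{Eq:Gate} below.

\subsection{The measure}
Suppose that the measures are known at the levels below $\ell$. We define the distance from $x$ to $y$ as the meet of the costs of all walks from $x$ to $y$ whose steps have known measure. The triangular inequality is then automatic. The issue is that no walk should undercut a known distance.

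Because the labels are listed twice, each new vertex $z$ can imitate one of the two ends of its path. If the neighbours of $z$ in a walk are not of level at least that of $z$, then that end can replace $z$ at no extra cost. This will show that a minimal offending walk cannot exist.

\section{Nests and their lattices}\label{S:Nests}

In this section and the next, $\Lambda$ is a lower finite meet-semilattice with least element $\bot$.

\begin{definition}
A \emph{nest} over $\Lambda$ is a directed graph built by induction on $\ell\in\Lambda$ as follows. At level $\bot$ there are two vertices $0$, $1$ and one edge $0\to1$. For $\ell>\bot$, along each edge $u\to v$ of level less than $\ell$ we attach a nonempty finite family of directed paths from $u$ to $v$, each with at least two edges. All their edges and inner vertices are new and distinct, and have level $\ell$. These paths are the \emph{branches} of level $\ell$, with \emph{ends} $u$ and $v$. The edge $u\to v$ is kept.
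\end{definition}

Fix a nest with vertex set $Q$. We denote by $\nu(x)$ the level of a vertex $x$, and by $h(x)$ the number of elements of $\Lambda$ below or equal to $\nu(x)$. The sets $Q_i=\{x\in Q\mid\nu(x)\leq i\}$ are finite. If $x$ is an inner vertex of a branch from $u$ to $v$, we put $x_\bl=u$ and $x^\bl=v$. Both have level less than $\nu(x)$.

Write $x\leq y$ if there is a directed path from $x$ to $y$. Place $0$ and $1$ on the real line and space the inner vertices of each branch evenly between its ends. Then every edge points upward, so $\leq$ is a partial ordering. Its bounds are $0$ and $1$.

The \emph{children} of a branch $C$ are the branches attached along its edges. Let $\seq{C}$ consist of the inner vertices of $C$ and of all its descendants. The elements of $\seq{C}\setminus C$ have greater level than $C$. If $C$ runs from $u$ to $v$, then $\seq{C}$ lies strictly between $u$ and $v$, and a directed path can enter $\seq{C}$ only from $u$ and leave it only for $v$. Hence
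\begin{equation}\label{Eq:Gate}
(x\leq y\Leftrightarrow v\leq y)\quad\text{and}\quad(y\leq x\Leftrightarrow y\leq u),
\qquad\text{for all }x\in\seq{C},\ y\notin\seq{C}.
\end{equation}
For $x\notin Q_i$, the branches $C$ with $x\in\seq{C}$ form a line of descent. Let $C_i(x)$ be the first of them whose level is not $\leq i$. It is attached along an edge of level $\leq i$, and $\seq{C_i(x)}\cap Q_i=\es$.

We recall some terminology from \cite{W}. A poset $R$ is an \emph{interval extension} of a sub-poset $P$, if each $x\in R$ has a greatest lower bound $x_P$ in $P$ and a least upper bound $x^P$ in $P$, and $x\leq y$ implies that either $x^P\leq y_P$ or $\seq{x_P,x^P}=\seq{y_P,y^P}$. A family $\seq{Q_i\mid i\in\Lambda}$ of sub-posets of a poset is a \emph{normal interval diagram}, if $Q_j$ is an interval extension of $Q_i$ for $i\leq j$, always $Q_i\cap Q_j=Q_{i\wedge j}$, and whenever $x\in Q_i$ lies below $y\in Q_j$, some element of $Q_{i\wedge j}$ lies between them.

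\begin{lemma}\label{L:Nest}
The following statements hold in every nest.
\begin{enumerate}
\item[(1)] $Q$ is a lattice, and each $Q_i$ is a sublattice containing $0$ and $1$.
\item[(2)] Any $x\leq y$ in $Q_i$ are joined by a directed path of edges of level $\leq i$. The covering pairs of $Q_i$ are exactly the edges of level $i$.
\item[(3)] The $Q_i$ form a normal interval diagram. For $x\notin Q_i$, the elements $x_{Q_i}$ and $x^{Q_i}$ are the ends of $C_i(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We show, by induction on $h(x)+h(y)$, that $x\vee y$ exists and belongs to each $Q_i$ containing $x$ and $y$. Meets are dual. We may assume that $x$ and $y$ are incomparable and that $\nu(x)\not<\nu(y)$. Then $x$ is an inner vertex of a branch $C$, and $y\notin\seq{C}$. By \eqref{Eq:Gate}, $y$ lies below no element of $\seq{C}$, as otherwise $y\leq x_\bl<x$. By \eqref{Eq:Gate} again, $\{x,y\}$ and $\{x^\bl,y\}$ have the same upper bounds. The induction hypothesis applies to the latter pair.

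(2). If a directed path from $x$ to $y$ visits some $z\notin Q_i$, it crosses $\seq{C_i(z)}$ from one end of $C_i(z)$ to the other. Replace that portion by the edge joining those ends. Repeating this, we get a path within $Q_i$. Its edges have level $\leq i$, as every edge has an endpoint of its own level.

So every covering pair of $Q_i$ is an edge of level $\leq i$. The level is $i$, because the edges of smaller level are subdivided by branches of level $i$. Conversely, if $C$ is a branch of level $i$, then $\seq{C}\cap Q_i\subseteq C$, so by \eqref{Eq:Gate} no element of $Q_i$ lies strictly between consecutive vertices of $C$.

(3). The second assertion follows from \eqref{Eq:Gate}. Let $x\leq y$. If $x\notin Q_i$ and $y\in\seq{C_i(x)}$, then $C_i(y)=C_i(x)$. In all other cases $x^{Q_i}\leq y$, thus $x^{Q_i}\leq y_{Q_i}$. Hence $Q$, and so each $Q_j$ with $j\geq i$, is an interval extension of $Q_i$. Clearly $Q_i\cap Q_j=Q_{i\wedge j}$. Finally, if $x\in Q_i$ and $y\in Q_j$, then $x^{Q_j}$ lies between $x$ and $y$ and has level $\leq\nu(x)$, so it belongs to $Q_{i\wedge j}$.
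\end{proof}

\section{Constructing the p-measures; high and low vertices}\label{S:Measures}

Let $\seq{D_i,\varphi_{i,j}\mid i\leq j\text{ in }\Lambda}$ be a diagram of finite distributive lattices and \jzu-homomorphisms, with $D_\bot=\two$. We build a nest in which each edge of level $i$ has a \emph{label} in $D_i$. The edge $0\to1$ has label $1$. Let $u\to v$ be an edge of level $i<\ell$ with label $a$, and put $c=\varphi_{i,\ell}(a)$. The branches of level $\ell$ along that edge are the following.
\begin{itemize}
\item If $c\neq0$, there is one branch for each enumeration $p_1,\dots,p_n$ of the set $\{p\in\J(D_\ell)\mid p\leq c\}$. Its successive labels are $p_1,\dots,p_n,p_1,\dots,p_n$.
\item If $c=0$, there is one branch, with two edges labelled $0$.
\end{itemize}
Such a branch $C$, ends included, carries a $D_\ell$-valued p-measure $\mu_C$: for $y<x$, the value $\mu_C(x,y)$ is the join of the labels between $y$ and $x$. The middle vertex $m$ of $C$ satisfies
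\begin{equation}\label{Eq:Double}
\mu_C(m,u)=\mu_C(v,m)=\mu_C(v,u)=c.
\end{equation}
We call an inner vertex $x$ of $C$ \emph{high} if $\mu_C(x,u)=c$, and \emph{low} if $\mu_C(v,x)=c$. By \eqref{Eq:Double}, \emph{every inner vertex is high or low}, possibly both.

\begin{proposition}\label{P:Measures}
There are $D_j$-valued p-measures $\mu_j$ on $Q_j$, for $j\in\Lambda$, with $\mu_\bot(1,0)=1$, such that the following hold:
\begin{enumerate}
\item[(a)] $\mu_j$ extends $\varphi_{i,j}\circ\mu_i$, for all $i\leq j$.
\item[(b)] $\mu_j$ extends $\mu_C$, for every branch $C$ of level $j$.
\item[(c)] Let $x,y\in Q_j$ with $\nu(x)\nleq\nu(y)$. If $x$ is high, then $\mu_j(x,y)=\mu_j(x^\bl,y)$. If $x$ is low, then $\mu_j(y,x)=\mu_j(y,x_\bl)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell>\bot$ and suppose that $\mu_j$ has been constructed for all $j<\ell$. We cover $Q_\ell$ by \emph{blocks}, each with a $D_\ell$-valued p-measure. The blocks are the sets $Q_j$ for $j<\ell$, with $\varphi_{j,\ell}\circ\mu_j$, and the branches $C$ of level $\ell$, with $\mu_C$. Observe that a vertex of level $\ell$ lies in only one block, and that two vertices of level $<\ell$ in a common block lie in a common $Q_j$ with $j<\ell$.

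These p-measures agree on overlaps. For $Q_i$ and $Q_j$, this follows from (a) and $Q_i\cap Q_j=Q_{i\wedge j}$. A branch of level $\ell$, attached along an edge of level $i$, meets other blocks only in its ends. There it agrees with $Q_i$, by \eqref{Eq:Double} and because $\mu_i$ gives that edge its label. So we may write $w(x,y)$ for the measure of a pair in any block containing it.

A \emph{walk} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$, with $n\geq1$, in which any two consecutive terms lie in a common block. Its \emph{cost} is $\bigvee_{k<n}w(x_k,x_{k+1})$. We put
\[
\mu_\ell(x,y)=\text{the meet, in }D_\ell,\text{ of the costs of all walks from }x\text{ to }y.
\]
As walks can be concatenated and $D_\ell$ is finite and distributive, $\mu_\ell$ satisfies the triangular inequality. If $x\leq y$, then Lemma~\ref{L:Nest}(2) gives a walk of cost $0$. So $\mu_\ell$ is a p-measure, and $\mu_\ell\leq w$ on every block.

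If three consecutive terms of a walk lie in a common block, then deleting the middle one does not increase the cost. We call a walk \emph{taut} if no such deletion is possible. For consecutive terms $s,z,t$ of a taut walk, read in either direction,
\begin{equation}\label{Eq:Taut}
\nu(z)<\ell,\qquad\text{and}\qquad\nu(t)<\ell\ \Longrightarrow\ \nu(s)\nleq\nu(z).
\end{equation}
Indeed, if $\nu(z)=\ell$, then the only block containing $z$ contains $s$ and $t$. If $\nu(z),\nu(t)<\ell$, then some block $Q_j$ contains $z$ and $t$, and it would contain $s$ if $\nu(s)\leq\nu(z)$.

\begin{claim}\label{Cl:Old}
If $x,y\in Q_i$ with $i<\ell$, then every walk from $x$ to $y$ costs at least $w(x,y)$.
\end{claim}

Otherwise, take a counterexample $x_0,\dots,x_n$ with $\sum_kh(x_k)$ least. It is taut, so by \eqref{Eq:Taut} it has no term of level $\ell$. By the triangular inequality in $Q_i$, some term lies outside $Q_i$. Among those terms choose one, $z$, of maximal level. Let $s$ be the term before it and $t$ the term after it.

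If $\nu(z)\leq\nu(s)$, then $s\notin Q_i$, so $\nu(s)=\nu(z)$ by maximality, contrary to \eqref{Eq:Taut}. Hence $\nu(z)\nleq\nu(s)$, and likewise $\nu(z)\nleq\nu(t)$. Each of the pairs $\{s,z\}$ and $\{z,t\}$ lies in some block $Q_j$, which also contains $z_\bl$ and $z^\bl$. From (c) at those levels and $z_\bl\leq z\leq z^\bl$, we obtain
\begin{align*}
w(s,z^\bl)&\leq w(s,z)&&\text{and}&w(z^\bl,t)&=w(z,t),&&\text{if }z\text{ is high},\\
w(s,z_\bl)&=w(s,z)&&\text{and}&w(z_\bl,t)&\leq w(z,t),&&\text{if }z\text{ is low}.
\end{align*}
So replacing $z$ by $z^\bl$ or by $z_\bl$ gives a smaller counterexample, a contradiction. This proves Claim~\ref{Cl:Old}, and thus (a) at level $\ell$.

\begin{claim}\label{Cl:New}
If $x$ and $y$ lie in a branch $C$ of level $\ell$, then every walk from $x$ to $y$ costs at least $w(x,y)$.
\end{claim}

Each maximal run of terms outside $C$ is preceded and followed by an end of $C$. By Claim~\ref{Cl:Old}, deleting the run does not increase the cost. What remains is a walk within $C$, where the triangular inequality applies. This proves Claim~\ref{Cl:New}, and thus (b).

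It remains to prove (c). Let $x$ be high and let $\nu(x)\nleq\nu(y)$, so that $\nu(y)<\ell$. As $x\leq x^\bl$, we have $\mu_\ell(x,y)\leq\mu_\ell(x^\bl,y)$. For the converse, take a taut walk from $x$ to $y$, with second term $t$. By \eqref{Eq:Taut}, all its terms after the first have level $<\ell$. Furthermore, $\nu(x)\nleq\nu(t)$: this is our assumption if $t$ is the last term, and it follows from \eqref{Eq:Taut} otherwise. Now
\[
w(x^\bl,t)=w(x,t).
\]
If $\nu(x)<\ell$, this is (c) at a lower level. If $\nu(x)=\ell$, then $t$ is either $x_\bl$ or $x^\bl$, and the equality holds because $x$ is high. So replacing the first term by $x^\bl$ gives a walk from $x^\bl$ to $y$ of the same cost. Hence $\mu_\ell(x^\bl,y)\leq\mu_\ell(x,y)$. The argument for low $x$ is dual, using the last step of a taut walk from $y$ to $x$.
\end{proof}

\section{The representation theorems}\label{S:Repr}

We first state the doubling conditions of \cite{W}, for a lower finite normal interval diagram with p-measures $\mu_i$. In them, $\nu(x)$ is the least $i$ with $x\in Q_i$, and $x_\bl$ (resp., $x^\bl$) is the greatest element below $x$ (resp., the least element above $x$) with a smaller value of $\nu$. By \eqref{Eq:Gate}, this agrees with our notation for nests.
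\begin{itemize}
\item[(DB1)] For $i\leq j$ and $x\in Q_j$, the elements $\mu_j(x,x_{Q_i})$ and $\mu_j(x^{Q_i},x)$ are comparable.
\item[(DB2)] For $x,y\in Q_j$ with $k=\nu(x)\nleq\nu(y)$,
\begin{align*}
\mu_k(x,x_\bl)=\mu_k(x^\bl,x_\bl)&\ \Longrightarrow\ \mu_j(x,y)=\mu_j(x^\bl,y),\\
\mu_k(x^\bl,x)=\mu_k(x^\bl,x_\bl)&\ \Longrightarrow\ \mu_j(y,x)=\mu_j(y,x_\bl).
\end{align*}
\end{itemize}
In \cite{W}, the two premises of (DB2) are printed with $\mu_j$ in place of $\mu_k$. This makes no difference when $\varphi_{k,j}$ is one-to-one.

\begin{theorem}\label{T:Main}
Let $\seq{D_i,\varphi_{i,j}}$ be a diagram of finite distributive lattices and \jzu-homomorphisms, indexed by a lower finite meet-semilattice $\Lambda$. Then there is a normal interval diagram $\seq{Q_i\mid i\in\Lambda}$ of finite $0,1$-sublattices of a bounded lattice, with $D_i$-valued p-measures $\mu_i$ on $Q_i$, such that $\mu_j$ extends $\varphi_{i,j}\circ\mu_i$ for all $i\leq j$, both \textup{(DB1)} and \textup{(DB2)} hold, and:
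\begin{enumerate}
\item[(i)] If $i<j$ and $x<y$ in $Q_i$, then $x<z<y$ for some $z\in Q_j$.
\item[(ii)] If $y$ covers $x$ in $Q_i$, then $\mu_i(y,x)\in\J(D_i)\cup\{0\}$.
\item[(iii)] Each $p\in\J(D_i)$ equals $\mu_i(x,0)$ for some atom $x$ of $Q_i$.
\end{enumerate}
If all $D_i$ are nontrivial and all $\varphi_{i,j}$ separate zero, then the value $0$ does not occur in \textup{(ii)}.
\end{theorem}

\begin{proof}
Add a new least element $\bot$ to $\Lambda$, put $D_\bot=\two$, and take the nest and the p-measures of Section~\ref{S:Measures}. We verify the statement for the enlarged diagram. Discarding $Q_\bot$ afterwards only changes $\nu(0)$ and $\nu(1)$ to the least element of $\Lambda$, which creates no new instance of (DB2).

Lemma~\ref{L:Nest} gives the assertions about the posets. Proposition~\ref{P:Measures}(a) gives the compatibility of the $\mu_i$, and by (b), condition (DB2) is just (c). For (DB1), we may assume that $x\notin Q_i$. Let $u<m<v$ be the ends and the middle vertex of $C_i(x)$, so $u=x_{Q_i}$ and $v=x^{Q_i}$. As $x$ lies between the endpoints of some edge of $C_i(x)$, it is comparable with $m$. If $m\leq x$, then (a), (b), and \eqref{Eq:Double} yield
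\[
\mu_j(v,x)\leq\mu_j(v,u)=\mu_j(m,u)\leq\mu_j(x,u).
\]
The case $x\leq m$ is dual.

The covering pairs of $Q_i$ are the edges of level $i$, and $\mu_i$ gives each of them its label. This proves (ii). It also proves (i), because an edge of level $j$ has an endpoint outside $Q_i$. For (iii), with $i>\bot$, take a branch of level $i$ along $0\to1$ whose first label is $p$, and let $x$ be its first inner vertex. Under the assumptions of the last sentence, no label is $0$.
\end{proof}

\begin{corollary}\label{C:Objects}
Every distributive \jz-semilattice $S$ is represented by some $\seq{P,\mu}$. If $S$ is bounded, then $P$ can be taken to be a bounded lattice.
\end{corollary}

\begin{proof}
One point represents $\{0\}$. Suppose that $S$ is bounded and nontrivial, and let $\Lambda$ be the lattice of finite subsets of $S$. Using Lemma~\ref{L:EP} and induction on $|F|$, choose finite distributive \jzu-subsemilattices $D_F$ of $S$, with $F\subseteq D_F$ and $D_G\subseteq D_F$ for $G\subseteq F$. Apply Theorem~\ref{T:Main} to the inclusion maps. The directed union $P$ of the $Q_F$ is a bounded lattice, and the union $\mu$ of the $\mu_F$ is a p-measure on it.

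Condition (P1) follows from the last sentence of the theorem, and (P3) follows from (iii). For (P2), let $u<v$ with $\mu(v,u)\leq a\vee b$. Choose $F$ with $u,v\in Q_F$ and $a,b\in D_F$, and take a maximal chain from $u$ to $v$ in $Q_F$. The measure of each step is below $a\vee b$ and is join-prime in $D_F$, so it is below $a$ or below $b$.

If $S$ has no unit, add one, and represent the resulting distributive semilattice by a lattice as above. Then restrict to $\{x\mid\mu(x,0)\in S\}$. This is a lower subset, on which $\mu(x,y)\leq\mu(x,0)$ belongs to $S$, and it inherits (P1)--(P3).
\end{proof}

\begin{corollary}\label{C:Diagrams}
Let $\seq{S_k,\psi_{k,l}}$ be a diagram of distributive \jz-semilattices and \jz-homomorphisms, indexed by a join-semilattice $K$. Then there are representations $\seq{P_k,\rho_k}$ of the $S_k$ and order-preserving maps $f_{k,l}\colon P_k\to P_l$, forming a $K$-indexed diagram, such that
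\[
\rho_l(f_{k,l}(x),f_{k,l}(y))=\psi_{k,l}(\rho_k(x,y)),\qquad\text{for all }k\leq l\text{ and }x,y\in P_k.
\]
If all $S_k$ are bounded and all $\psi_{k,l}$ preserve the unit, then the $P_k$ can be taken to be bounded lattices.
\end{corollary}

\begin{proof}
We treat the bounded case, with maps $f_{k,l}$ preserving $0$. The general case follows by adding a new unit to every $S_k$ and restricting to lower subsets as above.

Let $\Lambda$ be the lattice of finite subsets of the disjoint union of the $S_k$. For $F\neq\es$, let $k(F)$ be the join of the indices occurring in $F$. Put $D_\es=\two$, and choose inductively finite distributive \jzu-subsemilattices $D_F$ of $S_{k(F)}$ containing the images of the elements of $F$ and of all $D_G$ with $G\subsetneq F$. Apply Section~\ref{S:Measures} to this diagram.

The sets $F$ with $k(F)\leq k$, together with $\es$, form an ideal $\Lambda_k$ of $\Lambda$. The vertices and edges with level in $\Lambda_k$ form a nest $R_k$ over $\Lambda_k$. It carries the p-measure $\rho_k$ obtained as the union of the maps $\psi_{k(F),k}\circ\mu_F$. Any finitely many elements of $R_k$ and of $S_k$ lie in $Q_F$ and $D_F$ for some $F$ with $k(F)=k$, so (P2) and (P3) follow as before. The inclusions $R_k\subseteq R_l$ satisfy the required equation.

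To obtain (P1), call an edge $u\to v$ of $R_k$ \emph{null} if $\rho_k(v,u)=0$. Along a null edge, every branch consists of null edges. Along any other edge, each half of each branch contains a non-null edge, by \eqref{Eq:Double}. So contracting all null edges erases the branches of the first kind, and shortens the others to paths with at least two edges. The result is again a nest over $\Lambda_k$, or a point if $S_k=\{0\}$. Let $P_k$ be its lattice.

The endpoints of a null edge are at distance $0$ in both directions, so $\rho_k$ induces a p-measure on $P_k$. It inherits (P3), and also (P2), which need only be checked on edges. It satisfies (P1) because no null edge remains. Null edges of $R_k$ are null in $R_l$, so the inclusions induce the maps $f_{k,l}$.
\end{proof}

We now justify our correction of (DB2).

\begin{examplepf}\label{Ex:DB2}
Theorem~\textup{\ref{T:Main}} becomes false if the premises of \textup{(DB2)} are evaluated with $\mu_j$.
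\end{examplepf}

\begin{proof}
Let $\Lambda$ be the powerset of $T=\{1,2,3\}$. Put $D_\es=D_T=\two$, and $D_i=\two^3$ otherwise. The maps into $D_T$ send all nonzero elements to $1$. The maps from singletons to pairs are identities, except that $\varphi_{\{1\},\{1,3\}}$ is an automorphism $\sigma$ of order three. Suppose that the theorem holds for this diagram, with the premises of (DB2) evaluated with $\mu_j$.

By (iii), $Q_\es$ has an atom $v$ with $\mu_\es(v,0)=1$. For $a\in T$, take a maximal chain from $0$ to $v$ in $Q_{\{a\}}$. Let $x_a$ be its first element with $p_a=\mu_{\{a\}}(x_a,0)\neq0$, and let $y_a$ be its last element with $q_a=\mu_{\{a\}}(v,y_a)\neq0$. By (ii), $p_a$ and $q_a$ are atoms. Hence $0<x_a<v$, so $\nu(x_a)=\{a\}$, $(x_a)_\bl=0$, and $(x_a)^\bl=v$.

As $\mu_T(x_a,0)=1=\mu_T(v,0)$, we get $\mu_T(x_a,y_b)=\mu_T(v,y_b)=1$ for all $a\neq b$. So $\mu_{\{a,b\}}(x_a,y_b)$ is nonzero. It lies below the images of the atoms $p_a$ and $q_b$ in $D_{\{a,b\}}$, so these images are equal. The six resulting equations give
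\[
p_1=q_2=p_3=\sigma q_1=\sigma p_2=\sigma q_3=\sigma^2p_1,
\]
whereas $\sigma^2$ fixes no atom.
\end{proof}

\section{Concluding remarks}

\subsection{The role of the invariant}
Wehrung showed in \cite{NonExt} that a given p-measure need not extend to one satisfying (P2). An inductive construction must therefore maintain some additional property. Here that property is Proposition~\ref{P:Measures}(c), and the labels are listed twice so that it applies to every inner vertex.

\subsection{There is no functor on all embeddings}
Gillibert and Wehrung ask in \cite[Section~1-1.1]{GiWe} whether the representation can be made functorial on all \jz-embeddings. It cannot, so some restriction on the shape of the diagram is needed in Corollary~\ref{C:Diagrams}. The corresponding fact for congruence lattices is due to T\r{u}ma and Wehrung \cite{Bowtie}.

Suppose that such a functor exists. Denote by $f_*$ the map of posets assigned to an embedding $f$, and by $\mu$ all the p-measures. The poset assigned to $\two$ contains $u\leq v$ with $\mu(v,u)=1$. By (P2), their images in the poset assigned to $\two^2$ are joined by a chain $z_0\leq\dots\leq z_n$ in which each step has measure below an atom. Let $B$ be the powerset of a $2\times2$ grid, and let $r,c\colon\two^2\to B$ send the two atoms to the two rows and to the two columns, respectively. The chains $x_i=r_*(z_i)$ and $y_i=c_*(z_i)$ have the same endpoints.

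Take the least $i$ with $\mu(x_i,x_0)\neq0$, and then the greatest $j$ with $t=\mu(x_i,y_j)\neq0$. Then $i>0$ and $j<n$, and the triangular inequality gives $t\leq\mu(x_i,x_{i-1})$ and $t\leq\mu(y_{j+1},y_j)$. So $t$ is contained in a row and in a column, and is therefore a singleton. Define embeddings $f,g\colon B\to B\times\two$ whose first coordinate is the identity, and whose second coordinate records whether a set meets the diagonal, respectively the antidiagonal. Then $fr=gr$ and $fc=gc$, whence $f(t)=g(t)$. But $f$ and $g$ differ on every singleton, a contradiction.

\end{document}
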